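# Tree-valued prune and regraft dynamics: relaxation and mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subtree prune and regraft (SPR) is a basic move of Markov chains on phylogenetic trees: a subtree is cut off and attached to another edge. We determine the order of the time these chains need to reach equilibrium. On binary trees with $n$ labelled leaves, rooted or unrooted, the SPR walk has relaxation time of order $n$ and mixing time of order $n\log n$. The upper bounds follow from a modified logarithmic Sobolev inequality of optimal order.

For the proof, the tree is enriched by a metric and read through the subtrees spanned by an exchangeable sample of leaves. A Girsanov formula along the sample expresses the entropy carried by the branch lengths, and exchangeability bounds the change of intensity uniformly over all laws on trees.

*Keywords:* subtree prune and regraft, cladogram, tree-valued Markov chain, mixing time, modified logarithmic Sobolev inequality, line-breaking, Girsanov theorem.

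## 1. Introduction

Random walks on trees are a central tool in phylogenetics. In this paper we consider the walk driven by *subtree prune and regraft* (SPR) moves, one of the standard proposals of Markov chain Monte Carlo algorithms for evolutionary trees. The first question about such an algorithm concerns the chain without data: how many moves are needed to turn a given binary tree with $n$ labelled leaves into a uniform one?

The difficulty is that a move may displace a macroscopic part of the tree, and that its admissible targets depend on the whole current state. Three lines of research bear on the question.

First, one may prune single leaves only. This chain was introduced by Aldous (2000), who placed its mixing time between the orders $n^2$ and $n^3$. Schweinsberg (2002) showed that its relaxation time is of order $n^2$, and Féray and Teyssier (2026) recently proved the same for its mixing time. Leaf moves form a positive fraction of all SPR moves, so the SPR walk has relaxation time $O(n^2)$. A comparison with the leaf chain cannot give more.

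Second, the SPR walk has been studied directly. Spade, Herbei and Kubatko (2014) gave polynomial upper bounds on the relaxation time for rooted trees, and Whidden and Matsen (2017) investigated the curvature of the rooted SPR graph. Evans and Winter (2006) constructed a continuum analogue on real trees. To our knowledge, no upper bound below order $n^2$ has been available for either the relaxation time or the mixing time.

Third, the order $n\log n$ is known for related chains with additional algebraic structure. Diaconis and Holmes (2002) encode trees by perfect matchings and analyse random switches of the matching, which are in general not SPR moves. The theorem of Cryan, Guo and Mousa (2021) on matroids covers edge exchanges of spanning trees, but not the constraint that the tree be binary.

In the present paper we prove a modified logarithmic Sobolev inequality for SPR moves (Theorem 1). It implies that the relaxation time is $O(n)$ and the mixing time is $O(n\log n)$ from every initial tree (Theorem 2). Both orders are sharp (Theorem 3).

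Our approach has a parallel in tree-valued population processes. Depperschmidt, Greven and Pfaffelhuber (2012) enrich the state of a population by its genealogical metric and observe the resulting tree through an exchangeable sample. They then compare the law under selection with the neutral law by a Girsanov density. We also compare two laws, with the uniform law on trees as the neutral law and an arbitrary law as the selective one. The density is followed along the growth of the sampled subtree instead of along evolutionary time.

Given the lengths of the sampled branches, their attachment points are independent under the neutral law, and changing one of them is a single SPR move. The remaining entropy sits in the lengths. Here exchangeability gives a bound on the Girsanov kernel which does not depend on the selective law. This bound allows us to pay for a change of lengths by a bounded number of moves.

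The representation we use is a finite form of the line-breaking construction of Aldous (1991). It rests on the bijection of Foata and Fuchs (1970), in the form described by Addario-Berry et al. (2023). The martingale method for the entropy of point processes goes back to Wu (2000). That bounds on ratios make path comparisons possible for modified logarithmic Sobolev inequalities was observed by Tikhomirov and Youssef (2024).

## 2. Prune and regraft chains

We describe the dynamics in Section 2.1 and a construction of the uniform tree in Section 2.2. Throughout, $n\ge4$ and $[n]=\{1,\dots,n\}$.

### 2.1. The dynamics

**Definition 2.1 (Trees and clades).** Let $\mathbb T_n$ be the set of trees with $n+1$ vertices of degree one, labelled $0,1,\dots,n$, whose other vertices are unlabelled and have degree three. We call $0$ the *root* and $1,\dots,n$ the *leaves*. Such a tree has $2n-1$ edges, and $|\mathbb T_n|=(2n-3)!!$. The uniform law on $\mathbb T_n$ is denoted by $\pi$.

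The *clade* below an edge is the set of leaves which this edge separates from the root.

**Definition 2.2 (Moves).** Let $A\ne[n]$ be a clade of $T$.

- *Pruning:* remove the subtree on $A$ together with the edge above it, and suppress the resulting vertex of degree two. The remaining tree $T\setminus A$ has $2(n-|A|)-1$ edges.
- *Regrafting:* subdivide an edge $e$ of $T\setminus A$ and attach the pruned subtree at the new vertex.

The pair $(A,e)$ is a *move* of $T$, and its result is denoted by $T^{A,e}$.

**Remark 2.3 (Unrooted trees).** If the label $0$ has no special role, $\mathbb T_n$ is the set of unrooted binary trees with $n+1$ leaves. An *unrooted SPR operation* is given by an edge to be cut and a target edge, and the part not containing the target is pruned. Every move is such an operation.

By Allen and Steel [(2001), Theorem 2.1 and its proof], every tree has exactly $2(n-2)(2n-5)$ neighbours under these operations, and each neighbour arises from at most four of them.

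**Definition 2.4 (SPR chains).** Let $\kappa\ge1$, and let $P$ be a transition matrix on $\mathbb T_n$ which is reversible for a probability measure $\mu$.

1. $P$ is *$\kappa$-admissible* if $\kappa^{-1}\pi\le\mu\le\kappa\pi$, and $P(T,T')\ge 1/(\kappa n^2)$ whenever $T'\neq T$ results from a move of $T$.
2. $P$ is *$\kappa$-local* if, in addition, for $T'\ne T$ we have $P(T,T')\le\kappa/n^2$, and $P(T,T')=0$ unless $T'$ results from an unrooted SPR operation on $T$.

**Example 2.5 (Standard chains).**

1. The *unrooted SPR walk* jumps to a uniformly chosen neighbour in the sense of Remark 2.3. Here $\mu=\pi$.
2. The *rooted SPR walk* jumps to a uniformly chosen tree $T'\ne T$ which can be reached by a move. The number of such trees lies between $n(2n-4)/4$ and $(2n-1)^2$, and $\mu$ is proportional to this number.
3. One may prune a uniformly chosen clade $A\neq[n]$ and regraft it to a uniformly chosen edge. Again $\mu=\pi$.

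For an absolute constant $\kappa$, all three chains are $\kappa$-admissible and the first two are $\kappa$-local.

### 2.2. The line-breaking construction

**Definition 2.6 (Metric tree with a sample).** Let $\rho$ be uniform on $[n]$. Independently for each $i\ne\rho$, let $U_i<V_i$ be the smaller and the larger of two independent uniform points in $[0,1]$.

Cut $[0,1]$ at the points $V_i$. The piece starting at $V_i$ is *branch $i$*, and the piece starting at $0$ is *branch $\rho$*. Declare the point $0$ to be the root and the right end of branch $i$ to be leaf $i$. For $i\neq\rho$, glue the left end of branch $i$ to the point $U_i$. Forgetting lengths, we obtain a random tree $T\in\mathbb T_n$.

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ list the branches from left to right, so that $\sigma_1=\rho$. Let $\xi=(\xi_1<\dots<\xi_{2n-2})$ list all points $U_i,V_i$. For $i\ne\rho$, let $A_i$ be the clade below the first edge of branch $i$.

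The edges of $T$ are the $2n-1$ gaps into which $\xi$ divides $[0,1]$. The first $k$ branches form the subtree spanned by the root and the sample $\sigma_1,\dots,\sigma_k$. The leaf $i$ is the first element of $A_i$ in the order $\sigma$.

**Lemma 2.7 (The sample is exchangeable).**

1. $T$, $\sigma$ and $\xi$ are independent. The tree $T$ has law $\pi$, the order $\sigma$ is uniform, and $\xi$ is the order statistic of $2n-2$ independent uniform points.
2. For $2\le k\le n$ we have $V_{\sigma_k}=\xi_{p}$, where $p$ is a function of $(T,\sigma_1,\dots,\sigma_{k-1})$. Moreover,
$$\xi_{k-1}\le V_{\sigma_k}\le\xi_{n+k-2}.\tag{2.1}$$

*Proof.* Reading the indices of the points $U_i,V_i$ from left to right gives a word in which one letter of $[n]$ is absent and all others occur twice. This word is uniform among all such words and independent of $\xi$, and it determines $(T,\sigma)$.

Conversely, let any tree and any order of its leaves be given. Decompose the tree into branches by joining $\sigma_1,\sigma_2,\dots$ successively to the part already spanned. Each vertex of degree three is the starting point of exactly one branch; name it after that branch. Now list these vertices branch by branch, away from the root and including the starting points. This is the unique word which produces the given pair. Hence words and pairs $(T,\sigma)$ are in bijection, which proves (1).

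The index $p$ is the number of edges of $T$ in the subtree spanned by $0,\sigma_1,\dots,\sigma_{k-1}$. Finally, $k-2$ of the points $V_i$ lie to the left of $V_{\sigma_k}$ and $n-k$ lie to its right, which gives (2.1). ∎

*Outline.* Section 3 contains the results. Sections 4 and 5 develop the two tools, a change of measure along the sample and a comparison with moves. The theorems are proved in Section 6. Notation is collected in the Appendix.

## 3. Results

**Remark 3.1 (Notation).** The letter $C$ denotes absolute constants, which may change from line to line. For $a,b>0$ put
$$\phi(a|b)=a\log\frac ab-a+b,\qquad \psi(a,b)=(a-b)\log\frac ab,\qquad d(a,b)=(\sqrt a-\sqrt b)^2 .$$
These functions are nonnegative and jointly convex. We have $\phi\le\psi$ and $d\le\psi/4$, and $\sqrt d$ is a metric. The entropy of a positive random variable $X$ is
$$\operatorname{Ent}(X)=\mathbf E[X\log X]-\mathbf E X\log\mathbf EX=\min_{b>0}\mathbf E\,\phi(X|b).\tag{3.1}$$

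### 3.1. The entropy inequality

For $F:\mathbb T_n\to(0,\infty)$ define
$$\mathcal D(F)=\frac1n\sum_{T\in\mathbb T_n}\pi(T)\sum_{(A,e)}\psi\big(F(T),F(T^{A,e})\big),$$
where the inner sum extends over all moves of $T$.

**Theorem 1 (Modified logarithmic Sobolev inequality).** *There is an absolute constant $C$ such that, for all $n\ge 4$ and all $F:\mathbb T_n\to(0,\infty)$,*
$$\operatorname{Ent}_\pi(F)\le C\,\mathcal D(F).$$

### 3.2. Long-time behavior

For a chain $P$ let $H_t=e^{t(P-I)}$, so that one step is taken per unit of time on average. Let $t_{\rm rel}$ be the inverse spectral gap of $I-P$, and set
$$t_{\rm mix}(\varepsilon)=\inf\Big\{t:\max_T\|H_t(T,\cdot)-\mu\|_{\rm TV}\le\varepsilon\Big\},\qquad 0<\varepsilon<1.$$

**Theorem 2 (Upper bounds).** *If $P$ is $\kappa$-admissible, then*
$$t_{\rm rel}\le C\kappa^3n,\qquad t_{\rm mix}(\varepsilon)\le C\kappa^3\,n\log(\kappa n/\varepsilon).$$

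**Theorem 3 (Lower bounds).** *If $P$ is $\kappa$-local and $n\ge n_0(\kappa,\varepsilon)$, then*
$$t_{\rm rel}\ge\frac n{16\kappa},\qquad t_{\rm mix}(\varepsilon)\ge\frac{n\log n}{128\kappa}.$$

**Corollary 3.2 (The SPR walks).** *For the rooted and the unrooted SPR walk, $t_{\rm rel}=\Theta(n)$ and $t_{\rm mix}(\varepsilon)=\Theta(n\log n)$ for every fixed $\varepsilon\in(0,1)$.*

**Remark 3.3 (Discrete time and scope).**

1. The same orders hold for the lazy chain $(I+P)/2$. For the upper bound, note that the laws $\mathrm{Bin}(4m,1/2)$ and $m+\mathrm{Poi}(m)$ have total variation distance tending to $0$; see Levin and Peres (2017), Theorem 20.3. The proof of Theorem 3 also works in discrete time.
2. We do not determine the constants, and we do not prove a cutoff. Theorem 2 covers Metropolis chains whose target has a density bounded above and below. Posterior laws under informative data are not covered and can mix exponentially slowly [Mossel and Vigoda (2006)].

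*Outline of the proof section.* Conditioning on the labelled branch lengths splits $\operatorname{Ent}_\pi(F)$ into two parts. The part due to the attachment points is bounded in Proposition 5.1. The part due to the lengths is computed in Section 4 and bounded in Propositions 5.4 and 5.5.

## 4. Change of measure along the sample

Both sides of Theorem 1 are homogeneous in $F$. We therefore fix $F>0$ with $\pi(F)=1$. Let $\mathbf P$ be the law of the construction in Definition 2.6, and put $d\mathbf Q=F(T)\,d\mathbf P$. By Lemma 2.7, the variables $T,\sigma,\xi$ are independent under $\mathbf Q$ as well, and only the law of $T$ has changed. Expectations $\mathbf E$ refer to $\mathbf P$.

### 4.1. The density process

Let $\mathcal G_v$ be generated by $\rho$ and the labelled points $V_i$ with $V_i\le v$. Put
$$M_v=\mathbf E[F(T)\mid\mathcal G_v],\qquad K_v=\{i\ne\rho:V_i\ge v\}.$$
Since $T$ is independent of $\rho$, we have $M_0=1$.

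Under $\mathbf P$ and given $\rho$, the $V_i$ are independent with density $2v$. Their hazard rate is
$$h(v)=\frac{2v}{1-v^2}.$$
For $i\in K_v$ define
$$c_v=\mathbf E[F(T)\mid\mathcal G_{v-}],\qquad a^i_v=\mathbf E[F(T)\mid\mathcal G_{v-},V_i=v].$$
For every nonnegative predictable $g$ we have the compensation formula
$$\mathbf E\big[1_{\{i\ne\rho\}}\,g(V_i)\big]=\mathbf E\int_0^1 1_{\{i\in K_v\}}\,g(v)h(v)\,dv.\tag{4.1}$$

**Proposition 4.1 (Entropy of the branch lengths).**
$$\operatorname{Ent}(M_1)=\mathbf E\int_0^1\sum_{i\in K_v}\phi(a^i_v|c_v)\,h(v)\,dv.$$

*Proof.* Given $\mathcal G_{v-}$, the variables $V_i$, $i\in K_v$, are independent with density $2u/(1-v^2)$ on $(v,1)$. The variable $M_1$ is a bounded function of the $V_i$ which is continuous as long as their order is fixed. Differentiating the integral which defines $c_v$, we find that between the points $V_i$,
$$\frac{d}{dv}c_v=-h(v)\sum_{i\in K_v}(a_v^i-c_v).$$
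At $v=V_i$ the process $M$ jumps from $c_v$ to $a^i_v$.

Apply the chain rule to $\Phi(M_v)$, where $\Phi(x)=x\log x$, and compensate the jumps by (4.1). All terms are integrable, since $F$ is bounded above and away from zero and there are $n-1$ jumps. This gives
$$\mathbf E\,\Phi(M_1)-\Phi(1)=\mathbf E\int_0^1\sum_{i\in K_v}\big[\Phi(a^i_v)-\Phi(c_v)-\Phi'(c_v)(a^i_v-c_v)\big]h(v)\,dv .$$
The bracket equals $\phi(a_v^i|c_v)$. ∎

### 4.2. A uniform bound on the Girsanov kernel

The following estimate is the main use of exchangeability. Its right-hand side depends neither on $F$ nor on $n$.

**Proposition 4.2 (Bounded change of intensity).** *For $i\in K_v$,*
$$a^i_v\le\frac2v\,c_v .$$

*Proof.* By Bayes' formula, as $\delta\downarrow0$,
$$\mathbf Q\big(V_i<v+\delta\mid\mathcal G_{v-}\big)=\frac{a^i_v}{c_v}\,h(v)\,\delta+o(\delta).\tag{4.2}$$

Let $k=|K_v|$, so that the labels seen before $v$ are $\sigma_1,\dots,\sigma_{n-k}$. Under $\mathbf Q$, condition on $T$, on these labels, and on the points of $\xi$ below $v$. By Lemma 2.7(2), these data determine the history before $v$, including the fact that no further $V_j$ has occurred.

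Since $T,\sigma,\xi$ are independent under $\mathbf Q$, the next label $\sigma_{n-k+1}$ is conditionally uniform on $K_v$. Independently of it, the remaining points of $\xi$ are independent and uniform on $(v,1)$. There are at most $2k$ of them, because each belongs to a pair $(U_j,V_j)$ with $j\in K_v$.

The event $\{V_i<v+\delta\}$ requires either two points in $[v,v+\delta)$, or one such point and $\sigma_{n-k+1}=i$. Its conditional probability is thus at most
$$\frac{2k\delta}{1-v}\cdot\frac1k+O(\delta^2).$$
Comparing with (4.2) yields
$$\frac{a^i_v}{c_v}\le\frac{2}{(1-v)h(v)}=\frac{1+v}{v}\le\frac2v.\qqu∎$$

## 5. Comparison with moves

For a clade $A\ne[n]$ of $T$, let $\bar F_A(T)$ be the average of $F(T^{A,e})$ over the edges $e$ of $T\setminus A$.

### 5.1. Attachment points

**Proposition 5.1 (Entropy given the lengths).**
$$\mathbf E\big[\operatorname{Ent}(F(T)\mid\mathcal G_1)\big]\le\mathcal D(F).$$

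*Proof.* Given $\mathcal G_1$, the $U_i$ are independent. By subadditivity of entropy for product measures [Boucheron, Lugosi and Massart (2013), Chapter 4], the left-hand side is at most the sum over $i\neq\rho$ of the expected entropies of $F(T)$ with respect to $U_i$ alone.

The subtree on $A_i$ consists of branch $i$ and the later branches glued, directly or indirectly, to it. Neither this subtree nor $T\setminus A_i$ depends on $U_i$. Hence $\bar F_{A_i}(T)$ does not depend on $U_i$, and (3.1) gives the bound
$$\mathbf E\sum_{i\ne\rho}\phi\big(F(T)\,\big|\,\bar F_{A_i}(T)\big).$$

The clades $A_i$ are distinct and do not contain $\rho$. Given $T$, a clade $A$ is therefore among them with probability at most $(n-|A|)/n$. By convexity and $\phi\le\psi$,
$$\frac{n-|A|}{n}\,\phi\big(F(T)|\bar F_A(T)\big)\le\frac{n-|A|}{n\,(2(n-|A|)-1)}\sum_e\psi\big(F(T),F(T^{A,e})\big).$$
The prefactor on the right is at most $1/n$. Sum over $A$ and take expectations. ∎

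### 5.2. Removing a branch point

**Definition 5.2 (Three auxiliary trees).** For $i\ne\rho$, let $i'$ be the predecessor of $i$ in $\sigma$.

1. $T^0_i$ arises from $T$ by exchanging the labels $i$ and $i'$.
2. $T^1_i$ arises from $T_i^0$ by pruning the subtree which occupies the place of $A_i$, and regrafting it to the edge which ends in leaf $i$.
3. $T_i^-$ is the tree with leaf set $[n]\setminus\{i\}$ obtained from Definition 2.6 when the pair $(U_i,V_i)$ is omitted.

Omitting $(U_i,V_i)$ suppresses the vertex at $U_i$ and joins the branches $i'$ and $i$ to one branch, whose end is labelled $i'$. The move in (2) also suppresses the vertex at $U_i$. It attaches the former branch $i$, now ending in the label $i'$, next to the end of the former branch $i'$, now labelled $i$. Consequently,
$$T^1_i\text{ is }T^-_i\text{ with leaf }i\text{ attached to the edge containing }V_i.\tag{5.1}$$
In particular, given $\rho\neq i$, the variable
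$$B_i:=\bar F_{\{i\}}(T^1_i)$$
is a function of $T_i^-$ and does not depend on $(U_i,V_i)$. We put
$$J^1_i=d\big(F(T),F(T^0_i)\big),\qquad J^2_i=\psi\big(F(T^0_i),F(T^1_i)\big),\qquad J^3_i=d\big(F(T^1_i),B_i\big).$$

The function $\phi$ satisfies no triangle inequality, and the following lemma serves as a substitute. Its middle term carries no large factor. This matters because that term will account for the move of a possibly macroscopic clade, while the other two will involve only leaves.

**Lemma 5.3 (A three-step inequality).** *Let $a,a_0,a_1,c>0$ and $R\ge1$, with $a\le Rc$. Then*
$$\phi(a|c)\le C\big[R^{3/4}d(a,a_0)+\psi(a_0,a_1)+R^{3/4}d(a_1,c)\big].$$

*Proof.* Put $r=a/c$. If $r\le16$, then $\phi(a|c)\le Cd(a,c)$, since $(r\log r-r+1)/(\sqrt r-1)^2$ extends continuously to $[0,16]$. The claim then follows from the triangle inequality for $\sqrt d$ and from $d\le\psi/4$.

Let $r>16$. Then $\phi(a|c)\le a\log r\le4aR^{1/4}$, and one of three cases occurs.

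- If $a_0<a/2$, then $d(a,a_0)\ge a/12$.
- If $a_1\ge a/\sqrt r$, then $a_1\ge4c$, so that $d(a_1,c)\ge a_1/4\ge a/(4\sqrt R)$.
- Otherwise $a_0-a_1\ge a/4$ and $a_0/a_1\ge\sqrt r/2\ge r^{1/4}$, so that $\psi(a_0,a_1)\ge (a\log r)/16$.

The claim holds in each case. ∎

Set
$$W(v)=v^{-3/4}+(1-v)^{-1/2}.$$

**Proposition 5.4 (From lengths to trees).**
$$\operatorname{Ent}(M_1)\le C\,\mathbf E\sum_{i\ne\rho}\Big[W(V_i)J^1_i+(1-V_i)^{-1/2}J^2_i+W(V_i)J^3_i\Big].$$

*Proof.* Fix $v$ and $i\in K_v$, and write $a=a^i_v$ and $c=c_v$. Let $a_0,a_1,b$ be the conditional expectations of $F(T^0_i)$, $F(T^1_i)$, $B_i$ given $\mathcal G_{v-}$ and $V_i=v$. The pairs $(U_j,V_j)$ are independent and $B_i$ does not involve the $i$th pair. Hence also
$$b=\mathbf E[B_i\mid\mathcal G_{v-}]\quad\text{on }\{i\in K_v\}.$$

By Proposition 4.2, Lemma 5.3 applies with $R=2/v$. Using $d(a_1,c)\le2d(a_1,b)+2d(c,b)$, we obtain
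$$\phi(a|c)\le C\big[v^{-3/4}d(a,a_0)+\psi(a_0,a_1)+v^{-3/4}d(a_1,b)+v^{-3/4}d(c,b)\big].$$
Insert this into Proposition 4.1. By (4.1) and Jensen's inequality, the first three terms contribute at most
$$C\,\mathbf E\sum_{i\ne\rho}\big[V_i^{-3/4}J_i^1+J^2_i+V_i^{-3/4}J^3_i\big].$$

For the fourth term, Jensen's inequality gives $d(c,b)\le\mathbf E[d(F(T),B_i)\mid\mathcal G_{v-}]$. Since $\{i\in K_v\}\in\mathcal G_{v-}$, its contribution is at most
$$C\,\mathbf E\sum_{i\ne\rho}d\big(F(T),B_i\big)\int_0^{V_i}v^{-3/4}h(v)\,dv .$$
We have $v^{-3/4}h(v)\le2/(1-v)$, so the integral is at most $C(1-V_i)^{-1/2}$. Finally, $d(F(T),B_i)\le3(J^1_i+J^2_i+J^3_i)$. ∎

### 5.3. Averaging over the sample

The weights in Proposition 5.4 are unbounded. They become bounded after averaging over the order of the sample, whatever the shape of the tree.

**Proposition 5.5 (The three steps).** *Each of*
$$S_1=\mathbf E\sum_{i\ne\rho}W(V_i)J^1_i,\qquad S_2=\mathbf E\sum_{i\ne\rho}(1-V_i)^{-1/2}J^2_i,\qquad S_3=\mathbf E\sum_{i\ne\rho}W(V_i)J^3_i$$
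*is at most $C\mathcal D(F)$.*

*Proof.* For $\beta\in\{1/2,3/4\}$, the $j$th smallest of $L$ independent uniform points has moment of order $-\beta$ equal to
$$\frac{\Gamma(j-\beta)\Gamma(L+1)}{\Gamma(j)\Gamma(L+1-\beta)}\le C(L/j)^\beta.$$
Hence Lemma 2.7 gives, for $2\le k\le n$,
$$\mathbf E\big[V_{\sigma_k}^{-3/4}\,\big|\,T,\sigma\big]\le C\alpha_k,\qquad \mathbf E\big[(1-V_{\sigma_k})^{-1/2}\,\big|\,T,\sigma\big]\le C\gamma_k,\tag{5.2}$$
where
$$\alpha_k=\Big(\frac n{k-1}\Big)^{3/4},\qquad\gamma_k=\Big(\frac n{n-k+1}\Big)^{1/2}.$$
Both sequences have sum at most $Cn$, and $\gamma_k$ is increasing. Note also that $J^1_{\sigma_k}$ and $J^2_{\sigma_k}$ are functions of $(T,\sigma)$.

*Step 1: the exchange of labels.* For leaves $x\ne y$, let $T^{xy}$ be $T$ with the labels $x$ and $y$ exchanged. For each $k$, the pair $(\sigma_{k-1},\sigma_k)$ is uniform and independent of $T$. By (5.2),
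$$S_1\le\frac Cn\sum_{x\ne y}\mathbf E\,d\big(F(T),F(T^{xy})\big).$$
Let $T^{x\to y}$ be the result of regrafting the leaf $x$ to the edge ending in $y$. Then $T^{x\to y}=(T^{xy})^{y\to x}$, and $T^{xy}$ is uniform. The triangle inequality for $\sqrt d$ therefore gives
$$\sum_{x\ne y}\mathbf E\,d\big(F(T),F(T^{xy})\big)\le4\sum_{x\ne y}\mathbf E\,d\big(F(T),F(T^{x\to y})\big)\le n\,\mathcal D(F).$$

*Step 2: the move of a clade.* Fix $k$. Exchanging the labels $\sigma_{k-1}$ and $\sigma_k$ in both $T$ and $\sigma$ is an involution, so it preserves the law of $(T,\sigma)$. In terms of the relabelled pair, the move in Definition 5.2(2) regrafts the clade $A_{\sigma_k}$ to the edge ending in $\sigma_{k-1}$. Write $e(x)$ for the edge ending in $x$. By (5.2),
$$S_2\le C\,\mathbf E\sum_{A}\sum_{x\notin A}w(T,A,x)\,\psi\big(F(T),F(T^{A,e(x)})\big),$$
where
$$w(T,A,x)=\sum_{k=2}^n\gamma_k\,\mathbf P\big(A_{\sigma_k}=A,\ \sigma_{k-1}=x\mid T\big).$$

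For a fixed set $A$, let $\tau$ be the first index with $\sigma_\tau\in A$. The event in the definition of $w$ implies $\tau=k$. Given $\tau=k\ge2$, the leaf $\sigma_{k-1}$ is uniform on $[n]\setminus A$. Fix $y\in A$ and let $\tau_y\ge\tau$ be its position in $\sigma$. Given $\sigma_1\notin A$, this position is uniform on $\{2,\dots,n\}$. Since $\gamma_k$ is increasing,
$$w(T,A,x)\le\frac{\mathbf E[\gamma_{\tau_y};\,\sigma_1\notin A]}{n-|A|}=\frac1n\cdot\frac1{n-1}\sum_{k=2}^n\gamma_k\le\frac Cn .$$
Thus $S_2\le C\mathcal D(F)$.

*Step 3: the move of a leaf.* Fix $i$ and condition on $\rho\ne i$. The variables other than $(U_i,V_i)$ then form the construction of Definition 2.6 for the leaf set $[n]\setminus\{i\}$. In particular, $T_i^-$ is uniform and independent of its own sample order and of its $2n-3$ gap lengths. The point $V_i$ is independent of all of these and has density $2v$.

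For an edge $g$ of $T_i^-$, viewed as a gap, put $w_g=\int_g2vW(v)\,dv$. Let $T_i^-+g$ denote the tree obtained by attaching leaf $i$ to $g$. By (5.1),
$$\mathbf E\big[W(V_i)J^3_i\big]=\mathbf E\sum_g w_g\;d\big(F(T_i^-+g),B_i\big).\tag{5.3}$$

Let $\eta_m$ be the total length of the $m$ rightmost gaps, with $\eta_0=0$. Since $2vW(v)\le4(1-v)^{-1/2}$, the $m$th gap from the right satisfies
$$w_g\le8\big(\sqrt{\eta_m}-\sqrt{\eta_{m-1}}\big)\le8\,\frac{\eta_m-\eta_{m-1}}{\sqrt{\eta_m}}.$$
The gap lengths are exchangeable, so the right-hand side has expectation
$$\frac8m\,\mathbf E\sqrt{\eta_m}\le\frac{8}{\sqrt{m(2n-3)}} .$$

Now fix $T_i^-$, an edge $g$, and a leaf $x$ below $g$. If branch $x$ is the $j$th branch from the right, then $g$ lies on this branch or on an earlier one, so that $m\ge j$. Since $j$ is uniform on $[n-1]$,
$$\mathbf E[w_g\mid T_i^-]\le\frac{8}{\sqrt{2n-3}}\cdot\frac1{n-1}\sum_{j=1}^{n-1}j^{-1/2}\le\frac C{2n-3}.$$

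Attaching $i$ to a uniform edge of the uniform tree $T_i^-$ gives a uniform element of $\mathbb T_n$. By convexity of $d$, the expression (5.3) is therefore at most
$$C\sum_T\pi(T)\,d\big(F(T),\bar F_{\{i\}}(T)\big)\le\frac C{2n-3}\sum_T\pi(T)\sum_e d\big(F(T),F(T^{\{i\},e})\big).$$
Summing over $i$ gives $S_3\le C\mathcal D(F)$. ∎

## 6. Proofs of Theorems 1, 2 and 3

### 6.1. Proof of Theorem 1

Since $T$ has law $\pi$, the chain rule for entropy gives
$$\operatorname{Ent}_\pi(F)=\mathbf E\big[\operatorname{Ent}(F(T)\mid\mathcal G_1)\big]+\operatorname{Ent}(M_1).$$
The first term is at most $\mathcal D(F)$ by Proposition 5.1. The second is at most $C\mathcal D(F)$ by Propositions 5.4 and 5.5. ∎

### 6.2. Proof of Theorem 2

Let
$$\mathcal E(f,g)=\frac12\sum_{T,T'}\mu(T)P(T,T')\big(f(T)-f(T')\big)\big(g(T)-g(T')\big).$$
By (3.1) and $\mu\le\kappa\pi$, we have $\operatorname{Ent}_\mu(F)\le\kappa\operatorname{Ent}_\pi(F)$.

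Each $T'\ne T$ arises from at most four moves of $T$, and for such a pair $\pi(T)\le\kappa^2n^2\mu(T)P(T,T')$. Hence $\mathcal D(F)\le8\kappa^2n\,\mathcal E(F,\log F)$. Theorem 1 now yields
$$\operatorname{Ent}_\mu(F)\le\Lambda\,\mathcal E(F,\log F),\qquad\Lambda=C\kappa^3n.\tag{6.1}$$

The rest is the standard use of such an inequality [see Bobkov and Tetali (2006)]. Taking $F=1+\delta f$ and letting $\delta\to0$ gives $\operatorname{Var}_\mu(f)\le2\Lambda\,\mathcal E(f,f)$. Thus $t_{\rm rel}\le2\Lambda$.

The density $F_t=H_t(T,\cdot)/\mu$ is positive for $t>0$ and satisfies $\frac d{dt}\operatorname{Ent}_\mu(F_t)=-\mathcal E(F_t,\log F_t)$. By (6.1) and Pinsker's inequality,
$$2\,\|H_t(T,\cdot)-\mu\|_{\rm TV}^2\le\operatorname{Ent}_\mu(F_t)\le e^{-t/\Lambda}\log\frac1{\mu(T)}\le e^{-t/\Lambda}\big(n\log(2n)+\log\kappa\big).$$
This proves the bound on $t_{\rm mix}(\varepsilon)$. ∎

### 6.3. Proof of Theorem 3

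Call $\{x,y\}$ a *cherry* if it is a clade. Under $\pi$, a given pair is a cherry with probability $1/(2n-3)$.

An unrooted SPR operation can destroy this cherry only if the cut edge or the target edge ends in $x$ or $y$. There are fewer than $8n$ such operations. Hence a $\kappa$-local chain destroys a given cherry at rate at most $8\kappa/n$, and one step destroys at most two cherries.

*Step 1: the relaxation time.* Let $f$ be the indicator that $\{1,2\}$ is a cherry. Then $\mathcal E(f,f)\le8\kappa\mu(f)/n$. For large $n$ we have $\mu(f)\le1/2$, so $\operatorname{Var}_\mu(f)\ge\mu(f)/2$. This gives $t_{\rm rel}\ge n/(16\kappa)$.

*Step 2: the mixing time.* Let $m=\lfloor n/2\rfloor\ge16$. Start from a tree in which the $m$ pairs $\{1,2\},\{3,4\},\dots$ are cherries. Let $Z_t$ count those pairs which have been cherries throughout $[0,t]$, and let $\zeta$ be the first time at which $Z_t<\sqrt m$.

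Before $\zeta$ we have $Z\geq4$, and the drift of $1/Z$ is at most
$$\frac{8\kappa Z}n\Big(\frac1{Z-2}-\frac1Z\Big)\le\frac{32\kappa}{n}\cdot\frac1Z .$$
Gronwall's inequality gives $\mathbf E[1/Z_{t\wedge\zeta}]\le e^{32\kappa t/n}/m$. For $t=n\log n/(128\kappa)$, Markov's inequality yields
$$\mathbf P(\zeta\le t)\le n^{1/4}/\sqrt m\longrightarrow0 .$$

At this time, therefore, at least $\sqrt m$ of the $m$ pairs are cherries with probability tending to one. Under $\mu$, the expected number of cherries among these pairs is at most $\kappa m/(2n-3)\le\kappa$, so the same event has probability tending to zero. The total variation distance at time $t$ thus tends to one. ∎

Corollary 3.2 follows from Theorems 2 and 3 and Example 2.5.

## Appendix: Notation

- $\mathbb T_n$, $\pi$: binary trees and the uniform law (Definition 2.1).
- $T^{A,e}$: result of a move (Definition 2.2).
- $P$, $\mu$, $\kappa$: chain, reversible law and comparison constant (Definition 2.4).
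- $U_i$, $V_i$, $\xi$: attachment points, cut points and their ordered list (Definition 2.6).
- $\sigma$, $\rho$, $A_i$: order of the sample, its first leaf, and the clade of branch $i$ (Definition 2.6).
- $\phi$, $\psi$, $d$: divergences (Remark 3.1).
- $\mathcal D$: entropy production of the moves (Section 3.1).
- $\mathcal G_v$, $M_v$, $K_v$: filtration, density process and labels not yet seen (Section 4.1).
- $h(v)$, $a^i_v/c_v$: neutral hazard rate and Girsanov kernel (Section 4.1).
- $T^0_i$, $T^1_i$, $T^-_i$, $B_i$, $J_i^1,J_i^2,J_i^3$: objects of the three-step comparison (Section 5.2).

## References

Addario-Berry, L., Blanc-Renaudie, A., Donderwinkel, S., Maazoun, M. and Martin, J. B. (2023). The Foata–Fuchs proof of Cayley's formula, and its probabilistic uses. *Electron. Commun. Probab.* **28**.

Aldous, D. (1991). The continuum random tree. I. *Ann. Probab.* **19** 1–28.

Aldous, D. (2000). Mixing time for a Markov chain on cladograms. *Combin. Probab. Comput.* **9** 191–204.

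Allen, B. L. and Steel, M. (2001). Subtree transfer operations and their induced metrics on evolutionary trees. *Ann. Comb.* **5** 1–15.

Bobkov, S. G. and Tetali, P. (2006). Modified logarithmic Sobolev inequalities in discrete settings. *J. Theoret. Probab.* **19** 289–336.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

Cryan, M., Guo, H. and Mousa, G. (2021). Modified log-Sobolev inequalities for strongly log-concave distributions. *Ann. Probab.* **49** 506–525.

Depperschmidt, A., Greven, A. and Pfaffelhuber, P. (2012). Tree-valued Fleming–Viot dynamics with mutation and selection. *Ann. Appl. Probab.* **22** 2560–2615.

Diaconis, P. and Holmes, S. (2002). Random walks on trees and matchings. *Electron. J. Probab.* **7**, no. 6.

Evans, S. N. and Winter, A. (2006). Subtree prune and regraft: a reversible real tree-valued Markov process. *Ann. Probab.* **34** 918–961.

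Féray, V. and Teyssier, L. (2026). The Aldous chain on cladograms mixes in order $n^2$ steps. arXiv:2609.16955.

Foata, D. and Fuchs, A. (1970). Réarrangements de fonctions et dénombrement. *J. Combin. Theory* **8** 361–375.

Levin, D. A. and Peres, Y. (2017). *Markov Chains and Mixing Times*, 2nd ed. Amer. Math. Soc.

Mossel, E. and Vigoda, E. (2006). Limitations of Markov chain Monte Carlo algorithms for Bayesian inference of phylogeny. *Ann. Appl. Probab.* **16** 2215–2234.

Schweinsberg, J. (2002). An $O(n^2)$ bound for the relaxation time of a Markov chain on cladograms. *Random Structures Algorithms* **20** 59–70.

Spade, D. A., Herbei, R. and Kubatko, L. S. (2014). A note on the relaxation time of two Markov chains on rooted phylogenetic tree spaces. *Statist. Probab. Lett.* **84** 247–252.

Tikhomirov, K. and Youssef, P. (2024). Regularized modified log-Sobolev inequalities and comparison of Markov chains. *Ann. Appl. Probab.* **34**.

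Whidden, C. and Matsen, F. A. (2017). Ricci–Ollivier curvature of the rooted phylogenetic subtree–prune–regraft graph. *Theoret. Comput. Sci.* **699** 1–20.

Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* **118** 427–438.
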